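\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\rr}{{\mathbf R}}
\newcommand{\nn}{{\mathbf N}}
\newcommand{\hh}{{\mathbf H}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\SD}{{\mathcal S}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Spaces of blenders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
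Reznick proved that, up to sign, the non-trivial blenders of binary
quartics form an arc, which is reflected by duality. We determine the
space of blenders, together with its duality, in all remaining cases.
For $n\ge 2$ and $2r \ge 4$, $(n,2r)\neq(2,4)$, it is a product of two
Hilbert cubes, and duality is $(s,t)\mapsto(s,-t)$. The self-dual
blenders form a Hilbert cube, and so do the blenders lying between any
two distinct nested ones.
\end{abstract}
\maketitle

\section{Introduction and Overview}

Write $F_{n,d}$ for the space of real forms of degree $d$ in $n$
variables. For $p\in F_{n,d}$ and a real $n\times n$ matrix $M$, put
$(p\circ M)(x)=p(Mx)$; if $M$ is invertible, write $p\sim p\circ M$.
A {\it blender} \cite{Re1,Re2} is a closed convex cone
$B\subseteq F_{n,d}$ such that $p\circ M\in B$ for all $p\in B$ and all
$M$. The cone $P=P_{n,2r}$ of psd forms and the cone $Q=Q_{n,2r}$ of
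sums of $2r$-th powers of linear forms are blenders, as are the cones
of sums of squares and of convex forms.

Duals are taken with respect to the inner product
\begin{equation}
\Bigl[\sum_i p_ix^i,\sum_i q_ix^i\Bigr]
=\sum_i \frac{i_1!\cdots i_n!}{d!}\,p_iq_i ;
\end{equation}
thus $B^*=\{q:[p,q]\ge0\text{ for all }p\in B\}$. We use the following
facts throughout.

\begin{proposition}\cite[\S\S1--3]{Re2}\label{P:basic}

\noindent (i) $[p,(u\cdot x)^d]=p(u)$ and $[p\circ M,q]=[p,q\circ M^t]$.

\noindent (ii) Sums, intersections and duals of blenders are blenders,
and $P^*=Q$.

\noindent (iii) A blender $B\ne\{0\},F_{n,d}$ has even degree, and one of
$\pm B$ lies between $Q$ and $P$.
\end{proposition}

To classify blenders is therefore to describe the set
$\BB^+=\BB^+_{n,2r}$ of blenders between $Q$ and $P$. We give this set
the usual topology of convergence of closed convex cones. It is a
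single point if $n=1$ or $r=1$. Reznick settled the first non-trivial
case. Let $f_\la=x^4+6\la x^2y^2+y^4$.

\begin{proposition}\cite[Lemma 5.1, Thms.\ 5.6, 5.7]{Re2}\label{P:rez}
$\BB^+_{2,4}$ is a chain $\{B_\tau:-\frac13\le\tau\le0\}$, where
$\tau=\min\{\la:f_\la\in B_\tau\}$, $B_0=Q$ and $B_{-1/3}=P$. One has
$B_\tau^*=B_{U(\tau)}$, where $U(\tau)=-\frac{1+3\tau}{3-3\tau}$. If
$\tau>-\frac13$, each element of $B_\tau$ is either positive definite
(pd) or a fourth power.
\end{proposition}

In the coordinate $t=3(U(\tau)-\tau)$, this identifies $\BB^+_{2,4}$
with $[-1,1]$ and duality with $t\mapsto-t$. In particular, exactly one
member of $\BB^+_{2,4}$ is self-dual. We obtain the corresponding
description for every other $(n,2r)$. Let $\hh=[-1,1]^{\nn}$ be the
Hilbert cube, and for $A\subseteq D$ in $\BB^+$ let
\begin{equation}
\BB(A,D):=\{B\in\BB^+:A\subseteq B\subseteq D\}.
\end{equation}
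Let $\SD=\SD_{n,2r}$ be the set of $B\in\BB^+$ with $B=B^*$.

\begin{theorem}\label{T:main}
Suppose $n,r\ge2$ and $(n,2r)\ne(2,4)$.

\noindent (i) There is a homeomorphism $(s,t)\mapsto B_{s,t}$ of
$\hh\times\hh$ onto $\BB^+_{n,2r}$ for which
\begin{equation}
B_{s,t}^*=B_{s,-t}.
\end{equation}

\noindent (ii) $\SD_{n,2r}$ is homeomorphic to $\hh$.

\noindent (iii) If $A\subsetneq D$ in $\BB^+_{n,2r}$, then $\BB(A,D)$ is
homeomorphic to $\hh$.
\end{theorem}

For instance, whenever there is a psd form which is not a sum of
squares, a Hilbert cube of blenders lies between these two cones. Our
classification is topological: we give no formula for $B_{s,t}$, and
we do not describe inclusion in terms of $(s,t)$. A description by
finitely many polynomial inequalities is not possible, since most
blenders are not semialgebraic (Corollary \ref{C:meagre}).

The work after \cite{Re2} which is known to us concerns particular
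blenders, such as convex forms \cite{EK} and sums of fourth powers
\cite{KV}. We know of no earlier classification, or general
construction of self-dual blenders, beyond binary quartics. Minimal and
maximal invariant cones in general representations go back to Vinberg
\cite{V}. The closest topological precedents impose no invariance under
the general linear group. Nadler, Quinn and Stavrakas \cite{NQS} showed
that the compact convex subsets of a convex body of dimension at least
two form a Hilbert cube. Higueras-Monta\~no and Jonard-P\'erez
\cite{HJ} showed that polarity on the closed convex sets containing the
origin is conjugate to $t\mapsto-t$ on $\hh$. Wong \cite{Won} and West
\cite{We} linearized other involutions of $\hh$. Adding a ball to a
cross-section, as is customary in such arguments, does not preserve
blenders. Proposition \ref{P:rez} shows that the invariance can change
the answer.

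The paper is organized as follows. Section two sets up the topology and
compares blenders in $n-1$ and $n$ variables. In section three we
choose a midpoint in each interval $\BB(A,D)$, compatibly with duality
(Theorem \ref{T:mid}); this produces self-dual blenders. Section four
gives two ways of approximating a blender, and tells them apart by
counting orbits. Ternary quartics need an additional computation, which
is made in section five. Parts (iii), (ii) and (i) of Theorem
\ref{T:main} are proved in sections six, seven and eight respectively.

\section{Convergence and restrictions}

From now on $n,r\ge2$, $N=\dim F_{n,2r}$, all blenders belong to
$\BB^+$, and all maps are continuous. Let $e$ be the positive multiple
of $(\sum x_i^2)^r$ with $[e,e]=1$. It is a positive multiple of the
average of $(u\cdot x)^{2r}$ over the unit sphere. Hence $[p,e]>0$ for
$0\ne p\in P$, and $e\in\inte Q$. A blender is determined by its
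{\it base}
\begin{equation}
\widehat B:=\{v\in e^\perp:e+v\in B\},
\end{equation}
a convex body with $0\in\inte\widehat Q\subseteq\widehat B\subseteq\widehat P$.
Let $d(B,B')$ be the Hausdorff distance between the bases.

A limit of blenders is a blender, so $\BB^+$ is compact by Blaschke's
selection theorem. On bases, the operations $+$, $\cap$ and $*$ become
the convex hull of the union, the intersection, and minus the polar.
They are continuous, since all bases lie between two fixed balls about
$0$. The same is true of the radial function of $\widehat B$. (See
\cite{Sc} for standard facts on convex bodies.) In particular
$B_\tau\mapsto\tau$ is a homeomorphism in Proposition \ref{P:rez}.

Any two members of $\BB(A,D)$ are within $d(A,D)$ of one another.
Also, by following a segment from $e$ to a point of $D\setminus A$, we
see that
\begin{equation}\label{E:ray}
D\not\subseteq A\implies \partial A\cap\inte D\ne\emptyset .
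\end{equation}
A {\it normal} to $B$ at $p\in B$ is a non-zero $q\in B^*$ with
$[p,q]=0$. A normal exists if and only if $p\in\partial B$.

For a non-empty compact set $L$ of pd forms, let $\langle L\rangle$ be
the set of finite sums of forms $p\circ M$ with $p\in L$.

\begin{lemma}\label{L:gen}
$\langle L\rangle$ is the smallest blender containing $L$, and it
depends continuously on $L$.
\end{lemma}
\begin{proof}
If $p$ is pd and $M\neq0$, then $p\circ M\ne0$. Thus
$p\circ M/[p\circ M,e]-e$ is a continuous function on
$\inte P\times\{\|M\|=1\}$. The base of $\langle L\rangle$ is the convex
hull of the image of $L\times\{\|M\|=1\}$. It is therefore compact, and
continuous in $L$. The rest is clear.
\end{proof}

Put $E_t=\langle e+t\widehat P\rangle$ for $0\le t<1$, and $E_1=P$. Since
$t\widehat P\subseteq\widehat E_t$, this is a continuous path from $Q$ to
$P$. For $A\subseteq D$,
\begin{equation}\label{E:path}
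\ga_t(A,D):=A+(D\cap E_t)
\end{equation}
is a path from $A$ to $D$ in $\BB(A,D)$, jointly continuous in
$(t,A,D)$.

\begin{lemma}\label{L:AR}
Each $\BB(A,D)$ is a compact absolute retract (AR).
\end{lemma}
\begin{proof}
Let $X=\BB(A,D)$. Given $B,B'\in X$, use \eqref{E:path} to go from $B$ up
to $B+B'$ and then down to $B'$. This path stays in $X$, within
$2d(B,B')$ of $B$. So $X$ is compact, connected and locally connected.
By Wojdys\l awski's theorem \cite{Woj}, the space $2^X$ of non-empty
compact subsets of such a metric space is an AR. Send a member of $2^X$
to the closed convex hull of the union of its blenders. This is a
$1$-Lipschitz map $2^X\to X$ taking $\{B\}$ to $B$, so $X$ is a retract
of $2^X$.
\end{proof}

Regard $F_{n-1,2r}$ as a subspace of $F_{n,2r}$; the orthogonal
projection onto it sets $x_n=0$. The {\it restriction} of $B$ is
\begin{equation}\label{E:rho}
\rho B:=B\cap F_{n-1,2r}=\{p(x_1,\dots,x_{n-1},0):p\in B\}.
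\end{equation}
The two descriptions show that $\rho:\BB^+_{n,2r}\to\BB^+_{n-1,2r}$
commutes with $\cap$, $+$ and $*$, and that it is both upper and lower
semicontinuous, hence continuous.

For $C\in\BB^+_{n-1,2r}$, let $C^{\min}$ be the set of finite sums of
forms $p\circ M$, with $p\in C$ and $M$ an $n\times n$ matrix. Each such
form equals $p'\circ O$ with $p'\in C$ and $O$ orthogonal. As in Lemma
\ref{L:gen}, it follows that $C^{\min}$ is a blender which depends
continuously on $C$. The same then holds for
$C^{\max}:=((C^*)^{\min})^*$. By Proposition \ref{P:basic}(i), $C^{\max}$
consists of the forms whose restriction to every hyperplane lies in
$C$. We have $\rho(C^{\min})=\rho(C^{\max})=C$, and
\begin{equation}\label{E:adj}
C^{\min}\subseteq B\iff C\subseteq\rho B,\qquad
B\subseteq C^{\max}\iff\rho B\subseteq C .
\end{equation}
Write $B^\flat:=(\rho B)^{\min}$. If $p\in B$ and $M$ is singular, then
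$p\circ M\in B^\flat$. When $n=2$, we have $C^{\min}=Q$ and
$C^{\max}=P$.

\begin{lemma}\label{L:lift}
Let $\xi$ map a subset of $\BB^+_{n-1,2r}$ into $\BB^+_{n-1,2r}$. For
$\rho B$ in this subset, put
\begin{equation}
\tilde\xi(B):=(B+C^{\min})\cap C^{\max},\qquad C=\xi(\rho B).
\end{equation}
Then $\rho\tilde\xi=\xi\rho$, and $\tilde\xi$ tends uniformly to the
identity as $\xi$ does. If $\xi$ maps $\BB(\rho A,\rho D)$ into itself,
then $\tilde\xi$ maps $\BB(A,D)$ into itself.
\end{lemma}
\begin{proof}
The blender $(B+C^{\min})\cap C^{\max}$ lies between $C^{\min}$ and
$C^{\max}$, is uniformly continuous in $(B,C)$, and equals $B$ when
$C=\rho B$. The last assertion follows from \eqref{E:adj}.
\end{proof}

\section{Midpoints}

Let $\JJ=\{(A,D)\in\BB^+\times\BB^+:A\subseteq D\}$, with the involution
$\si(A,D)=(D^*,A^*)$. The next theorem plays the part that the
geometric mean of Milman and Rotem \cite{MR} plays in \cite{HJ}. The
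rule used at each step of the proof is the lexicographic max-min rule
of bargaining theory.

\begin{theorem}\label{T:mid}
There is a map $m:\JJ\to\BB^+$ with these properties:

\noindent (i) $A\subseteq m(A,D)\subseteq D$.

\noindent (ii) $m(D^*,A^*)=m(A,D)^*$.

\noindent (iii) If $A\subseteq A'\subseteq m(A,D)\subseteq D'\subseteq D$,
then $m(A',D')=m(A,D)$.
\end{theorem}
\begin{proof}
Fix $v\in\inte\widehat P$. For $t\in[0,1]$ put
$C(t)=\langle e+tv\rangle$, and put
$\la(B)=\max\{t\in[0,1]:e+tv\in B\}$. Then $\la$ is continuous, and
$C(t)\subseteq B$ if and only if $t\le\la(B)$. The function
$\om(t)=\la(C(t)^*)$ is continuous and non-increasing, so it has a
unique fixed point $\theta\in[0,1]$. Moreover, $s\le\om(t)$ if and only
if $t\le\om(s)$.

Call $(s,t)\in[0,1]^2$ {\it admissible} for $(A,D)\in\JJ$ if
$A+C(s)\subseteq D\cap C(t)^*$. This means that
\begin{equation}
s\le\al:=\la(D),\qquad t\le\be:=\la(A^*),\qquad s\le\om(t).
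\end{equation}
The largest admissible value of $\min(s,t)$ is
$\mu=\min(\al,\be,\theta)$. Among the admissible pairs attaining it, one
is largest in both coordinates. Indeed, it is $(\theta,\theta)$ if
$\mu=\theta$; it is $(\min(\al,\om(\be)),\be)$ if $\mu=\be<\theta$; and
the third case is symmetric. Call it the {\it best} pair. In all cases
it is given by
\begin{equation}\label{E:best}
s=\min\bigl(\al,\om(\min(\be,\theta))\bigr),\qquad
t=\min\bigl(\be,\om(\min(\al,\theta))\bigr).
\end{equation}
Using this pair, define $T_v(A,D)=(A+C(s),D\cap C(t)^*)$. By
\eqref{E:best}, $T_v:\JJ\to\JJ$ is continuous and commutes with $\si$.

Let $(v_k)$ be dense in $\inte\widehat P$. Put $(A_0,D_0)=(A,D)$ and
$(A_k,D_k)=T_{v_k}(A_{k-1},D_{k-1})$. Then $A_k$ increases to a blender
$A_\infty$, and $D_k$ decreases to a blender
$D_\infty\supseteq A_\infty$. If these differ, choose $k$ with
$e+v_k\in D_\infty\setminus A_\infty$, and let $(s,t)$ be the best pair
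at step $k$. Since $A_{k-1}+C(1)\subseteq D_\infty\subseteq D_k$, the
pair $(1,t)$ is admissible. Hence $s=1$ and $e+v_k\in A_k$, a
contradiction.

Define $m(A,D)=A_\infty=D_\infty$; then (i) and (ii) hold. The continuous
functions $d(A_k,D_k)$ decrease to $0$ on the compact space $\JJ$. By
Dini's theorem they do so uniformly, so $m$ is continuous.

For (iii), let $B=m(A,D)$ and suppose that
$A_{k-1}\subseteq A'_{k-1}\subseteq B\subseteq D'_{k-1}\subseteq D_{k-1}$.
Every pair admissible for $(A'_{k-1},D'_{k-1})$ is admissible for
$(A_{k-1},D_{k-1})$. The best pair for the latter satisfies
$C(s)\subseteq B\subseteq C(t)^*$, so it is admissible for the former.
It is therefore best for both, and the inclusions persist at step $k$.
In the limit, $m(A',D')=B$.
\end{proof}

\begin{corollary}\label{C:R}
$R(B):=m(B\cap B^*,B+B^*)$ is a retraction of $\BB^+$ onto $\SD$. Thus
$\SD$ is a non-empty compact AR. If $A\subseteq A^*$, then
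$A\subseteq R(A)\subseteq A^*$.
\end{corollary}

For cones with no invariance, the existence of a self-dual cone between
$A$ and $A^*$ is due to Barker and Foran \cite{BF}.

\section{Finite and round blenders}

\begin{definition}
Let $A$ be a blender. The blender $A+\langle L\rangle$ is {\it finite
over $A$} if $L$ is finite. It is {\it round over $A$} if $L-e$ is a
convex body in $\inte\widehat P$ with a unique supporting hyperplane at
each boundary point.
\end{definition}

Fix a closed ball $\Delta\subset\inte\widehat Q$ centered at $0$. For
$0<\ep<1$, choose a finite $\ep$-net $\{w_j\}$ in $\widehat P$, and let
$w_j(B)$ be the point of $\widehat B$ nearest to $w_j$. For
$B\supseteq A$, put
\begin{equation}\label{E:approx}
\begin{aligned}
\varphi_\ep(B)&:=A+\langle\{e+(1-\ep)w_j(B)\}_j\rangle,\\
\psi_\ep(B)&:=A+\langle e+(1-\ep)\widehat B+\ep\Delta\rangle .
\end{aligned}
\end{equation}
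These are respectively finite and round over $A$. Both lie in
$\BB(A,B)$, are continuous in $B$ by Lemma \ref{L:gen}, and tend to $B$
uniformly as $\ep\to0$.

\begin{lemma}\label{L:sep}
Suppose $(n,2r)\ne(2,4)$ and $A\subseteq B$. Let $V\subseteq F_{n,2r}$ be
an open set containing a point
$q_0\in\partial(B^*)\cap\inte((A+B^\flat)^*)$. Then $B$ has an open
neighborhood $\NN$ in $\BB^+$ with this property: if $B_1\in\NN$ is
finite over $A$ and $B_2\in\NN$ is round over $A$, then
$B_1^*\cap V\ne B_2^*\cap V$.
\end{lemma}
\begin{proof}
We may shrink $V$ to an open ball about $q_0$ whose closure lies in
$\inte((A+B^\flat)^*)$. By continuity there is $\NN$ such that, for every
$B'\in\NN$, the ball $V$ meets $\partial(B'^*)$ and lies in
$\inte((A+B'^\flat)^*)$. Write $B_i=A+\langle L_i\rangle$ as in the
definition, and suppose that $B_1^*\cap V=B_2^*\cap V$.

Let $q\in\partial(B_2^*)\cap V$. The face $\{p\in B_i:[p,q]=0\}$ consists
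of those $p$ for which $[p,\cdot]$ attains its minimum over $B_i^*$ at
$q$. By convexity it depends only on $B_i^*\cap V$, so it is the same
non-zero cone for $i=1,2$. Let $p\ne0$ be extremal in this face, and so
in both $B_i$. The choice of $\NN$ gives $p\notin A+B_i^\flat$. Therefore
\begin{equation}
p=p_1\circ M_1=p_2\circ M_2,\qquad p_i\in L_i,\quad M_i\text{ invertible}.
\end{equation}
A normal to $B_2$ at $p_2$ defines a supporting hyperplane of $L_2$ at
$p_2$, so it is unique up to a positive factor. Since $p_1\sim p_2$, the
normal to $B_2$ at $p_1$ is also unique up to a positive factor; call it
$\nu(p_1)$. But $q\circ M_1^t$ is such a normal, so $q\sim\nu(p_1)$.

Since $L_1$ is finite, $\partial(B_2^*)\cap V$ is covered by finitely
many $GL_n(\rr)$-orbits. Comparing Hausdorff dimensions, we get
$N-1\le n^2$. This is false: if $n=2$, then $N=2r+1\ge7$, and if $n\ge3$,
then $N\ge\binom{n+3}4\ge\frac54n(n+1)>n^2+1$.
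\end{proof}

By \eqref{E:ray}, a point $q_0$ as in the lemma exists whenever
$B\ne A+B^\flat$.

\section{$\BB^+_{3,4}$: ternary quartic blenders}

Restriction maps $\BB^+_{3,4}$ onto Reznick's arc. If an interior point
of that arc had only one preimage, then $\BB^+_{3,4}$ would have a cut
point. We rule this out, in every interval.

\begin{theorem}\label{T:tern}
Suppose $A\subseteq D$ in $\BB^+_{3,4}$ and
$\rho A\subsetneq C\subsetneq\rho D$. Then
$A+C^{\min}\ne D\cap C^{\max}$.
\end{theorem}
\begin{proof}
By Proposition \ref{P:rez}, $C=B_\tau=\langle f\rangle$, where
$f=f_\tau$ and $-\frac13<\tau<0$. Put $g=f_\mu$, where
$\mu=-1/(3\tau)>1$. Then $[f_\la,g]=2-2\la/\tau$. Hence $[f,g]=0$ and
$g\notin(\rho D)^*$; also $f\notin\rho A$. We need two observations.

(a) {\it The normals to $C$ at $f$ are the positive multiples of $g$,
and the normals to $C^*$ at $g$ are the positive multiples of $f$.}
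Since $f\in\partial C$, there is a normal $q$. The function
$[f\circ M,q]$ has a minimum at $M=I$. Differentiating, we find that $q$
is orthogonal to
\begin{equation}
x^4+3\tau x^2y^2,\quad x^3y+3\tau xy^3,\quad
3\tau x^3y+xy^3,\quad 3\tau x^2y^2+y^4 .
\end{equation}
These are independent because $9\tau^2\ne1$, and they are orthogonal to
$g$. So $q$ is a multiple of $g$, and a positive one since $q$ is psd.
The second assertion follows in the same way from $9\mu^2\ne1$.

(b) {\it If $q\in B\in\BB^+_{3,4}$, $\rho B\ne P_{2,4}$ and
$q(x,y,0)=0$, then $q=cz^4$.} Indeed, on each plane through the
$z$-axis, $q$ has a non-trivial zero with $z=0$. So it is a fourth power
there, necessarily $q(0,0,1)z^4$.

Now let $h=x^2+2\tau y^2$ and
\begin{equation}
p_\ep:=f(x,y)+z^4+\ep z^2h(x,y).
\end{equation}
We show that for small $\ep>0$, $p_\ep$ lies in $D$ and in $C^{\max}$,
but not in $A+C^{\min}$.

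Both $f$ and $z^4$ lie in $D$. If $q\in D^*$ and $[p_0,q]=0$, then $q$ is
orthogonal to both. By (a), $q(x,y,0)\in(\rho D)^*$ is a multiple of
$g$, and so is zero. By (b), $q=cz^4$, and $c=[z^4,q]=0$. Thus
$p_0\in\inte D$, and $p_\ep\in D$ for small $\ep$.

Next, if $\ell=ax+by\ne0$, then
\begin{equation}
[g,h\ell^2]=\tfrac13a^2+(\mu+2\tau)b^2>0.
\end{equation}
By (a), $h\ell^2$ points from $f$ into the interior of $C$. By
compactness and convexity, there is $\ep_0>0$ such that
$f+\ep h\ell^2\in C$ whenever $0\le\ep\le\ep_0$ and $a^2+b^2\le1$. So for
these $\ep$, the restriction of $p_\ep$ to a plane $z=ax+by$ with
$a^2+b^2<1$ lies in $C$. The remaining planes form a compact set. On
each of them, in suitable coordinates, $p_0$ is $x^4+y^4$ or $f+\ell^4$
with $\ell\ne0$. These forms lie in $\inte C$: a normal would be
orthogonal to a fourth power, so it would have a real zero and be a
fourth power itself, and a non-zero fourth power is not orthogonal to a
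pd form. Hence $p_\ep\in C^{\max}$ for small $\ep>0$.

Finally, suppose $p_\ep\in A+C^{\min}$. Then $p_\ep$ is the sum of an
element of $A$ and forms $f(\ell_j,\ell_j')$, with $\ell_j,\ell'_j$
linear in $x,y,z$. Since $[p_\ep,g]=0$, (a) shows that each summand
becomes a multiple of $f$ when $z=0$. For the element of $A$, this
multiple is zero. Whenever it is zero, the summand is a multiple of
$z^4$ by (b). Otherwise $\ell_j,\ell_j'$ are independent when $z=0$, and
the summand is $c_jf(x+a_jz,y+b_jz)$ with $c_j>0$. The coefficients of
$x^2z^2$ and $y^2z^2$ now give
\begin{equation}
6\sum c_j(a_j^2+\tau b_j^2)=\ep,\qquad
6\sum c_j(\tau a_j^2+b_j^2)=2\tau\ep .
\end{equation}
Hence $6(1-\tau^2)\sum c_jb_j^2=\tau\ep<0$, which is impossible.
\end{proof}

\section{$\BB(A,D)$: intervals of blenders}

An {\it $\hh$-manifold} is a separable metric space locally homeomorphic
to open subsets of $\hh$. A space $X$ has the {\it disjoint cells
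property} if, for every $k$, any two maps $[0,1]^k\to X$ can be uniformly
approximated by maps with disjoint images. Open subsets of an AR are
absolute neighborhood retracts (ANRs).

\begin{proposition}[Toru\'nczyk, Chapman]\cite{To}, \cite[\S22]{Ch}\label{P:tor}
A locally compact separable ANR is an $\hh$-manifold if and only if it
has the disjoint cells property. A compact contractible $\hh$-manifold
is homeomorphic to $\hh$.
\end{proposition}

Note also that the identity of $\hh$ can be approximated by two maps
with disjoint images: set a distant coordinate equal to $1$ or to $-1$.

\begin{proof}[Proof of Theorem \ref{T:main}(iii)]
Let $X=\BB(A,D)$. By Lemma \ref{L:AR}, it suffices to show that $X$ is
an $\hh$-manifold. Call $B\in X$ {\it flexible} if
\begin{equation}\label{E:flex}
A+(\rho B)^{\min}\ne D\cap(\rho B)^{\max}.
\end{equation}
We claim that a flexible $B$ has an open neighborhood in $X$ which is an
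$\hh$-manifold. It differs from one of the two sides of \eqref{E:flex}.
Duality maps $X$ homeomorphically onto $\BB(D^*,A^*)$ and interchanges
the two sides, so we may assume that $B\ne A+B^\flat$. Take $\NN$ from
Lemma \ref{L:sep}. Given two maps of a cube into $\NN\cap X$, compose one
with $\varphi_\ep$ and the other with $\psi_\ep$. For small $\ep$ the
images remain in $\NN\cap X$, and they are disjoint by the lemma.
Proposition \ref{P:tor} gives the claim.

We now use induction on $n$. If $\rho A=\rho D$, as is always the case
for $n=2$, then \eqref{E:flex} reads $A\ne D$. So every $B\in X$ is
flexible.

Suppose $\rho A\ne\rho D$ and $(n,2r)=(3,4)$. Then $\BB(\rho A,\rho D)$
is an arc. By Theorem \ref{T:tern} and the claim, the open set
$X_0=\{B\in X:\rho B\ne\rho A,\rho D\}$ is an $\hh$-manifold. The arc can
be mapped into its interior by maps close to the identity. By Lemma
\ref{L:lift}, there are maps $X\to X_0$ arbitrarily close to the
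identity. Thus $X$ inherits the disjoint cells property from $X_0$.

In the remaining cases, $\BB(\rho A,\rho D)$ is a Hilbert cube by
induction. Approximate its identity by two maps with disjoint images.
Their lifts from Lemma \ref{L:lift} approximate the identity of $X$ and
have disjoint images. So $X$ has the disjoint cells property.
\end{proof}

\section{$\SD_{n,2r}$: self-dual blenders}

Call $(n,2r)$ {\it initial} if it is $(3,4)$, or $(2,2r)$ with $r\ge3$.
In these cases $\SD_{n-1,2r}$ has a single element $C$, so every
$S\in\SD$ has $S^\flat=C^{\min}$ and $(S^\flat)^*=C^{\max}$. Moreover
$C^{\min}\ne C^{\max}$. For $n=2$ this says that $Q\ne P$; for $n=3$ it
is Theorem \ref{T:tern} with $A=Q$ and $D=P$.

\begin{lemma}\label{L:two}
If $(n,2r)$ is initial, then $\SD_{n,2r}$ has more than one element.
\end{lemma}
\begin{proof}
Suppose $\SD=\{S\}$. Then $S\ne C^{\max}$, since $C^{\max}$ is not
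self-dual. By \eqref{E:ray}, $\Omega=\partial S\cap\inte C^{\max}$ is a
non-empty open subset of $\partial S$, consisting of pd forms. It has
positive $(N-1)$-dimensional Hausdorff measure. We shall show that it
also has measure zero.

Let $q\in\Omega$, and suppose $[q,q\circ M]>0$ for all $M\ne0$. By
compactness the same holds for some pd $q'\notin S$ near $q$. Then
$\langle q'\rangle\subseteq\langle q'\rangle^*$, and Corollary \ref{C:R}
gives a self-dual blender containing $q'$, contrary to assumption. Thus
\begin{equation}\label{E:touch}
[q,q\circ M]=[q,q\circ M^t]=0
\end{equation}
for some $M\ne0$. This $M$ is invertible, because
$q\in\inte((S^\flat)^*)$.

After discarding a set of measure zero, we may assume that the normal
to $S$ at $q$ is unique up to a positive factor. Since $S=S^*$,
\eqref{E:touch} gives $q\circ M=c\,q\circ M^t$ with $c>0$. Put
$G=M(M^t)^{-1}$, so that $q\circ G=cq$ and $\det G=1$. Comparing volumes
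of the bounded sets $\{q\le1\}$ and $\{cq\le 1\}$, we get $c=1$. The
group generated by $G$ is therefore bounded, and $G$ is conjugate to a
rotation. We show that in each of the two cases below, $q$ lies in a
fixed set of Hausdorff dimension at most $N-2$.

Suppose first that $G\ne\pm I$. Passing to the closed group generated by
$G$, we see that $q$ is fixed by a conjugate of the rotation through
$2\pi/k$ in the $(x_1,x_2)$-plane. Here $k\ge3$ if $n=2$, and $k\ge2$ if
$n=3$. With $w=x_1+ix_2$, the forms fixed by this rotation are spanned
over $\mathbf C$ by the monomials in $w,\bar w$ (and $x_3$) in which the
exponents of $w$ and $\bar w$ are congruent mod $k$. The dimensions are:
\begin{equation*}
\begin{array}{c|c|c|c}
&\text{fixed forms}&\text{conjugacy class}&N-2\\ \hline
n=2,\ k\ge3&\le1+2\lfloor r/2\rfloor&2&2r-1\\
n=3,\ k=2&9&4&13\\
n=3,\ k\ge3&\le5&6&13
\end{array}
\end{equation*}
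In each row the first two entries add up to at most the third; recall
that $r\ge3$ when $n=2$. There are countably many $k$, so this case is
done.

Suppose now that $G=\pm I$, so $M$ is symmetric or skew. Then
$M=\la WJW^t$ with $\la>0$, where either $J$ is diagonal with entries
$\pm1$, or $n=2$ and $J$ is the rotation through $\pi/2$. By
\eqref{E:touch}, $q\circ W$ lies in
\begin{equation}
\Gamma:=\{p\in S:[p,p\circ J]=0\}.
\end{equation}
The map $p\mapsto p\circ J$ is a self-adjoint involution of $F_{n,2r}$.
Write $p=p_++p_-$ according to its eigenspaces, and let $b$ be the
dimension of the $(-1)$-eigenspace. For $p,p'\in\Gamma$,
\begin{equation}
\|p_+-p'_+\|^2-\|p_--p'_-\|^2=-2[p,p'\circ J]\le0 .
\end{equation}
So $\Gamma$ is a Lipschitz graph over a subset of $\rr^b$. The matrices
congruent to $J$, modulo positive scalars, form a manifold of some
dimension $a$, on which $W$ can locally be chosen smoothly. The forms
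$q$ in question thus lie in a set of dimension at most $a+b$. For $n=2$
we have $a=2$, $b\le r$ in the symmetric case, and $a=0$, $b\le r+1$ in
the skew case. For $n=3$ we have $a=5$, $b\le6$. In every case
$a+b\le N-2$.
\end{proof}

A closed subset $Z$ of an $\hh$-manifold $X$ is a {\it Z-set} if every
map $\hh\to X$ is a uniform limit of maps into $X\setminus Z$. It is
standard that this property is local in $X$; see \cite{Ch}. The next
theorem contains Theorem \ref{T:main}(ii).

\begin{theorem}\label{T:self}
If $(n,2r)\ne(2,4)$, then $\SD_{n,2r}$ is homeomorphic to $\hh$ and is a
Z-set in $\BB^+_{n,2r}$.
\end{theorem}
\begin{proof}
Suppose first that $(n,2r)$ is initial, and let $S\in\SD$. Choose
$T\in\SD$ with $T\ne S$. Distinct self-dual cones are not nested, so
there is $q_0\in\partial S\cap\inte T$. Also
$T\subseteq C^{\max}=(S^\flat)^*$. Apply Lemma \ref{L:sep} with $A=Q$,
$B=S$ and $V=\inte T$, and shrink the resulting $\NN$ so that it is
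closed under duality. We use \eqref{E:approx} with $A=Q$.

For any blender $B$ with $B\subseteq B^*$, the blender
$B'=B+(T\cap B^*)$ also lies in its own dual. Put $\kappa(B)=R(B')$. Then
$B'\subseteq\kappa(B)\subseteq B'^*\subseteq B^*$, and so
\begin{equation}\label{E:kappa}
B\subseteq\kappa(B)\subseteq B^*,\qquad \kappa(B)\cap T=B^*\cap T .
\end{equation}
By the first relation, $\kappa\varphi_\ep$ and $\kappa\psi_\ep$ are maps
$\SD\to\SD$ which tend uniformly to the identity. By the second relation
and Lemma \ref{L:sep}, they send any given compact subset of
$\SD\cap\NN$ to disjoint sets when $\ep$ is small. Thus $\SD\cap\NN$ has
the disjoint cells property. Since $S$ was arbitrary, Corollary
\ref{C:R} and Proposition \ref{P:tor} show that $\SD$ is a Hilbert cube.

Next, for $B$ in a compact subset of $\NN$, put
\begin{equation}
B_1=\varphi_\ep(B^*),\qquad B_2=\psi_\ep(B),\qquad
\chi_\ep(B)=B_2+(T\cap B_1^*).
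\end{equation}
Both $B$ and $\chi_\ep(B)$ lie between $B_2$ and $B_1^*$, so
$\chi_\ep(B)\to B$ uniformly. Since $\chi_\ep(B)^*=B_2^*\cap(T+B_1)$, we
have
\begin{equation}
\chi_\ep(B)\cap T=B_1^*\cap T,\qquad \chi_\ep(B)^*\cap T=B_2^*\cap T .
\end{equation}
For small $\ep$ these differ by Lemma \ref{L:sep}, so
$\chi_\ep(B)\notin\SD$. Thus $\SD\cap\NN$ is a Z-set in $\NN$, and $\SD$
is a Z-set in $\BB^+$.

In the other cases we use induction on $n$. If $\rho B$ is self-dual,
then $\rho R(B)=\rho B$, because $R(B)$ lies between $B\cap B^*$ and
$B+B^*$. Let $\xi_1,\xi_2$ be maps of $\SD_{n-1,2r}$ into itself which
are close to the identity and have disjoint images. By Lemma
\ref{L:lift}, $R\tilde\xi_1$ and $R\tilde\xi_2$ are maps of $\SD_{n,2r}$
with the same two properties. So $\SD_{n,2r}$ is a Hilbert cube.
Likewise, a map of $\BB^+_{n-1,2r}$ which is close to the identity and
misses $\SD_{n-1,2r}$ lifts to a map of $\BB^+_{n,2r}$ which is close to
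the identity and misses $\SD_{n,2r}$.
\end{proof}

\begin{corollary}\label{C:meagre}
If $(n,2r)\ne(2,4)$, the semialgebraic blenders form a meagre subset of
$\SD_{n,2r}$, and of each $\BB(A,D)$ with $A\subsetneq D$.
\end{corollary}
\begin{proof}
Let $\mathcal A_k$ be the set of blenders defined by a Boolean
combination of $k$ polynomial inequalities of degree at most $k$. Take
an $\ep$-net in $\widehat P$ with $O(\ep^{-N})$ points. The value of a
polynomial at a point is linear in its coefficients, and $j$ hyperplanes
cut a space of fixed dimension into $j^{O(1)}$ cells. So the bases of
members of $\mathcal A_k$ have only $\ep^{-O(1)}$ different intersections
with the net. Two bases with the same intersection are within $O(\ep)$
of each other, since both contain $\Delta$. Hence the closure of
$\mathcal A_k$ has finite Hausdorff dimension. It therefore contains no
copy of a non-empty open subset of $\hh$. Now take the union over $k$.
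\end{proof}

\section{Duality}

We need two more results on $\hh$-manifolds. A {\it Z-embedding} is an
embedding onto a Z-set. A homotopy is {\it limited} by an open cover if
the track of each point lies in one member of the cover.

\begin{proposition}\cite[Thms.\ 15.1, 43.1]{Ch}\label{P:CE}
A proper surjection between $\hh$-manifolds with contractible fibers is
homotopic to a homeomorphism, by a homotopy limited by any prescribed
open cover of the target.
\end{proposition}

\begin{proposition}\cite{AC}, \cite[\S\S18, 19]{Ch}\label{P:unknot}
Let $X$ be an $\hh$-manifold with an open cover $\mathcal U$, and let $Z$
be a locally compact separable metric space.

\noindent (i) A proper map $Z\to X$ is homotopic to a Z-embedding, by a
homotopy limited by $\mathcal U$.

\noindent (ii) If $G:Z\times[0,1]\to X$ is proper and limited by
$\mathcal U$, and $G_0,G_1$ are Z-embeddings, then there is an isotopy
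$h_t$ of $X$, limited by $\mathcal U$, with $h_0=id$ and $h_1G_0=G_1$.
\end{proposition}

Let $X$ be a compact metric space with an involution $\si$. We always
use an invariant metric. Write $X^\si$ for the fixed set,
$X^\circ=X\setminus X^\si$, and $\de(x)=d(x,\si x)$. We shall apply the
two propositions in $X^\circ/\si$. Since $X^\circ\to X^\circ/\si$ is a
double cover, a homotopy of orbit spaces which starts at the quotient of
an equivariant map lifts to an equivariant homotopy. By using a fine
enough cover in Proposition \ref{P:CE} or \ref{P:unknot}(i), we can make
a lifted track starting at $x$ stay within any prescribed positive
continuous distance $\eta(x)$ of $x$.

The following lemma is an equivariant use of Bing's shrinking method.

\begin{lemma}\label{L:shrink}
Let $\pi:Y\to X$ be an equivariant surjection between compact metric
spaces with involutions, and let $Z=\pi^{-1}(X^\si)$. Suppose that:

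\noindent (a) $Y^\circ$ and $X^\circ$ are $\hh$-manifolds, and $\pi$ maps
$Y^\si$ bijectively onto $X^\si$.

\noindent (b) The fibers of $\pi$ over $X^\circ$ are contractible.

\noindent (c) $Z^\circ$ is a Z-set in $Y^\circ$.

\noindent (d) For each $\ep>0$ there is an equivariant homotopy
$G_t:Z\to Y$, starting at the inclusion and stationary on $Y^\si$, such
that $G_t(Z^\circ)\subseteq Y^\circ$, $d(\pi G_t,\pi)<\ep$, and
$G_1(\pi^{-1}(x))$ has diameter less than $\ep$ for all $x\in X^\si$.

\noindent Then $Y$ and $X$ are equivariantly homeomorphic.
\end{lemma}
\begin{proof}
Apply Proposition \ref{P:CE} to $(Y\setminus Z)/\si\to X^\circ/\si$ and
lift. This gives an equivariant homeomorphism
$\pi':Y\setminus Z\to X^\circ$ with $d(\pi'y,\pi y)\le\de(\pi y)$. It
extends continuously to $Y$ by setting $\pi'=\pi$ on $Z$. Condition (d)
holds for $\pi'$, with $3\ep$ in place of $\ep$. So we may assume that
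$\pi$ is one-to-one off $Z$.

Fix $\ep$ and take $G$ from (d). Prolong it by the lift of a small
homotopy from Proposition \ref{P:unknot}(i), which moves $G_1z$ by less
than $\de(G_1z)$. In this way we may assume that $G_1$ induces a
Z-embedding $Z^\circ/\si\to Y^\circ/\si$. The induced homotopy on
$Z^\circ/\si$ is proper, because $G^{-1}(Y^\si)=Y^\si\times[0,1]$.

For $w\in Y^\circ$, let $K_w$ be the track $\{G_tw:0\le t\le1\}$ if
$w\in Z$, and let $K_w=\{w\}$ otherwise. Let $V_w$ be the set of $y$ such
that $d(\pi y,\pi w)<\ep$ and $d(y,u)<\de(u)/4$ for some $u\in K_w$. The
images of the $V_w$ form an open cover of $Y^\circ/\si$ which limits the
induced homotopy. Lift the isotopy given by Proposition
\ref{P:unknot}(ii). It ends at an equivariant homeomorphism $h$ of
$Y^\circ$ with $hz\in\{G_1z,\si G_1z\}$ for $z\in Z^\circ$.

Each track of the lifted isotopy lies in some $V_w\cup\si V_w$. If
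$w\in Z$, then $\pi$ sends this set into the $\ep$-ball about the fixed
point $\pi w$. If $w\notin Z$, then $V_w$ and $\si V_w$ are disjoint, and
the track lies in one of them. In both cases $d(\pi hy,\pi y)<2\ep$.

We claim that $h$ extends continuously by the identity on $Y^\si$.
Suppose points $y_k\in V_{w_k}\cup\si V_{w_k}$ converge to $y\in Y^\si$.
There are $u_k\in K_{w_k}$ within $\de(u_k)/4$ of $y_k$ or $\si y_k$.
Then $\de(u_k)\le2\de(y_k)\to0$, so $u_k\to y$. Since $G_tz=y$ only when
$z=y$, compactness gives $w_k\to y$. Hence the sets
$V_{w_k}\cup\si V_{w_k}$ shrink to $y$, which proves the claim.

Thus $h$ is an equivariant homeomorphism of $Y$, with
$d(\pi h^{-1},\pi)\le2\ep$. For $x\in X^\si$ the fiber $\pi^{-1}(x)$ is
invariant, so $h(\pi^{-1}(x))=G_1(\pi^{-1}(x))$. Hence every fiber of
$\pi h^{-1}$ has diameter less than $\ep$.

We finish with the usual category argument. In the complete space of
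maps $Y\to X$, let $\mathcal E$ be the closure of the set of maps
$\pi g$, with $g$ an equivariant homeomorphism of $Y$. Its members are
equivariant surjections. For $\eta>0$, those whose fibers all have
diameter less than $\eta$ form an open subset of $\mathcal E$. This
subset is dense: it contains $\pi h^{-1}g$ when $\ep$ is small, and that
map is within $2\ep$ of $\pi g$. By Baire's theorem, $\mathcal E$ contains
an injective map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(i)]
Let the involution act by duality on $\BB^+$, by $u\mapsto-u$ on $\hh$,
and diagonally on products. We construct a space $Y$ and equivariant
homeomorphisms
\begin{equation}\label{E:chain}
\BB^+\cong\BB^+\times\hh\cong Y\cong\SD\times\hh .
\end{equation}
This suffices, since $\SD$ is a Hilbert cube on which duality is
trivial. We already know that $\BB^+=\BB(Q,P)$ is a Hilbert cube.

For the first homeomorphism, apply Lemma \ref{L:shrink} to the
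projection $\BB^+\times\hh\to\BB^+$. Conditions (a) and (b) are clear.
Here $Z=\SD\times\hh$, so (c) follows from Theorem \ref{T:self}. For
(d), take $G_t(S,u)=(S,(1-t+\eta t)u)$ with $\eta>0$ small.

Now define equivariant surjections $m_1:\JJ\to\BB^+$ and
$m_2:\JJ\to\SD$ by
\begin{equation}
m_1(A,D)=m(A,D),\qquad m_2(A,D)=m(C,C^*),\quad C=A\cap D^* .
\end{equation}
They agree on $\JJ^\si$, which consists of the pairs $(A,A^*)$ in $\JJ$.
For $i=1,2$ there is an equivariant homotopy $H^i_t:\JJ\to\JJ$ with
\begin{equation}\label{E:H}
H^i_0(y)=y,\qquad H^i_1(y)=(m_iy,m_iy),\qquad m_iH^i_t=m_i .
\end{equation}
Indeed, with $B=m(A,D)$, take
\begin{equation}
H^1_t(A,D)=\bigl(\ga_t(A,B),\ \ga_t(D^*,B^*)^*\bigr).
\end{equation}
This preserves $m_1$ by Theorem \ref{T:mid}(iii). For $H^2$, first follow
$(\ga_{1-t}(C,A),\ga_{1-t}(C,D^*)^*)$ from $(A,D)$ to $(C,C^*)$. This
path leaves $C$ unchanged. Then follow $H^1$, which stays in $\JJ^\si$,
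where $m_1=m_2$. By \eqref{E:H}, all fibers of $m_1$ and $m_2$ are
contractible.

The map $(A,D)\mapsto(A\cap D,A+D)$ retracts $\BB^+\times\BB^+$ onto
$\JJ$. So $\JJ\times\hh$ is a compact AR with the disjoint cells
property, hence a Hilbert cube. Form the compact metrizable space $Y$
from $\JJ\times\hh$ by identifying two fixed points $(y,0)$ and $(y',0)$
whenever $m_1y=m_1y'$. The maps $m_i\times id$ induce equivariant
surjections
\begin{equation}
\pi_1:Y\to\BB^+\times\hh,\qquad \pi_2:Y\to\SD\times\hh .
\end{equation}
We check the hypotheses of Lemma \ref{L:shrink} for both. Since
$Y^\circ=(\JJ\times\hh)^\circ$ and $Y^\si$ is a copy of $\SD$, (a) holds.
The fibers over non-fixed points are copies of fibers of $m_i$, so (b)
holds. The set $Z$ is the image of $m_i^{-1}(\SD)\times\{0\}$, and
$\JJ\times\{0\}$ is a Z-set in $\JJ\times\hh$, so (c) holds.

For (d), scale the metric on $\JJ$ to have diameter at most $1$, choose
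a dense sequence $(y_j)$, and put
\begin{equation}
\zeta(y)=\bigl(d(y,y_j)-d(\si y,y_j)\bigr)_j\in\hh .
\end{equation}
Then $\zeta(\si y)=-\zeta(y)$, and $\zeta(y)=0$ exactly when
$y\in\JJ^\si$. For small $\eta>0$, let
\begin{equation}
G_t(y,0)=\bigl(H^i_t(y),\ \eta t\,\zeta(y)\bigr).
\end{equation}
By \eqref{E:H}, this induces an equivariant homotopy $Z\to Y$ which is
stationary on $Y^\si$. It sends non-fixed points to non-fixed points,
since $\zeta(y)\ne0$ at such points. We have
$\pi_iG_t(y,0)=(m_iy,\eta t\zeta(y))$, and $G_1$ sends the fiber over
$(S,0)$ into the image of $\{(S,S)\}\times\eta\hh$. Thus (d) holds when
$\eta$ is small enough. Lemma \ref{L:shrink} now gives the last two
homeomorphisms in \eqref{E:chain}.
\end{proof}

\end{document}
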